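\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\textbf{Universal dynamics beyond the global stability threshold for Gurtin--MacCamy's population model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gurtin--MacCamy age-structured model with the Ricker birth function $\alpha ue^{-u}$. Ma and Magal proved that its positive equilibrium is globally stable for every fertility when $1<\alpha\le e^2$. We prove that the model is universal for each $\alpha>e^2$. By choosing only the fertility, one obtains the flow of any vector field on any closed manifold, up to an arbitrarily small $C^r$ error and one additional rotating phase, on an attracting invariant manifold. The fertility can be taken smooth, compactly supported and unimodal. With two phases and without unimodality, the same dynamics can coexist with an exponentially stable equilibrium, and this happens arbitrarily close to every kernel on the boundary of the stability region. In particular, $e^2$ is the exact threshold for chaotic attractors, and also for the failure of the principle that local stability implies global stability.
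\end{abstract}

\section{Introduction}
Since the work of Gurtin and MacCamy \cite{GM}, a basic problem about age-structured populations has been to determine which long-time behaviors can result from density dependence acting through an age-dependent fertility. The general theory can be found in \cite{MR,Webb}. Here we consider the model
\begin{equation}\label{1.1}
\left\{
\begin{array}{ll}
(\partial_t+\partial_a)u(t,a)=-\mu u(t,a), & t>0,\ a>0,\\[2pt]
u(t,0)=F\left(\displaystyle\int_0^\infty\beta(a)u(t,a)\,\dd a\right), & t>0,
\end{array}\right.
\end{equation}
with $\mu>0$ and $u(0,\cdot)=u_0\in L^1_+(0,\infty)$. A \emph{fertility} is a function $\beta\in L^\infty_+(0,\infty)$ whose \emph{kernel} $k(a)=\beta(a)e^{-\mu a}$ has integral one.

\begin{assumption}\label{ASS1}
The map $F:[0,\infty)\to[0,\infty)$ is Lipschitz continuous. It has a fixed point $\bar b>0$, near which it is $C^\infty$, and $\gamma:=-F'(\bar b)>1$.
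\end{assumption}

The main example is Ricker's function $F(u)=\alpha ue^{-u}$. In that case $\bar b=\ln\alpha$ and $\gamma=\ln\alpha-1$, so Assumption \ref{ASS1} means $\alpha>e^2$. The Schwarzian derivative $\mathcal SF=F'''/F'-\frac32(F''/F')^2$ then satisfies
\begin{equation}\label{1.2}
\mathcal SF(\bar b)=-\frac{(\gamma-1)^2+2}{2\gamma^2}<0 .
\end{equation}

The semiflow of \eqref{1.1} is given by
\begin{equation}\label{1.3}
(U(t)u_0)(a)=\begin{cases}e^{-\mu t}u_0(a-t),&a\ge t,\\ e^{-\mu a}F(B(t-a)),&a<t,\end{cases}
\end{equation}
where $B$ is the continuous solution of
\begin{equation}\label{1.4}
B(t)=e^{-\mu t}\int_t^\infty\beta(a)u_0(a-t)\,\dd a+\int_0^tk(a)F(B(t-a))\,\dd a .
\end{equation}
The characteristic function of the equilibrium $\bar u(a)=\bar be^{-\mu a}$ is
\[
\Delta(\lambda)=1+\widehat K(\lambda),\qquad K=\gamma k,\qquad \widehat K(\lambda)=\int_0^\infty K(a)e^{-\lambda a}\,\dd a .
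\]
We call $k$ (or $K$) \emph{stable} if $\Delta$ has no zero in $\CC_+=\{\Re\lambda\ge0\}$. We call it \emph{critical} if $\Delta$ has zeros in $\CC_+$ and all of them are purely imaginary.

For Ricker's function, Ma and Magal \cite{MM} proved that $\bar u$ is globally asymptotically stable for every fertility if $1<\alpha\le e^2$. They also found Hopf bifurcations at values of $\alpha$ arbitrarily close to $e^2$. Herrera and Trofimchuk \cite{HT} extended the stability theorem to other unimodal birth functions and gave criteria depending on the kernel. Beyond the threshold, periodic solutions have been constructed for particular kernels \cite{CDM,GH}, and further bifurcations have been explored numerically \cite{BDLS}.

Two questions are left by these works. First, how complicated can the dynamics be when $\alpha>e^2$? For $\alpha$ slightly larger than $e^2$, the map $F$ has nothing more than a stable cycle of period two. Moreover $F$ is monotone near $\bar b$, and scalar equations with one delay and monotone feedback obey a Poincar\'e--Bendixson theorem \cite{MPS}. One could therefore expect only simple oscillations. Second, does local stability of $\bar u$ imply global stability? For a delayed exponential kernel the model reduces to Nicholson's blowflies equation, and this is the question of Smith \cite{Smith}; see also \cite{LTT}. The analogous statement is true for Wright's equation \cite{BJ}, and false for Clark's difference equation with negative Schwarzian derivative \cite{JP}.

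We answer both questions for the class of models \eqref{1.1}. Let us call a compact invariant set $\mathcal A\subset L^1_+$ \emph{attracting} if there are $C,c>0$ such that each $u_0$ in some neighborhood of $\mathcal A$ satisfies $\|U(t)u_0-U(t)\tilde u_0\|_{L^1}\le Ce^{-ct}$, $t\ge0$, for some $\tilde u_0\in\mathcal A$. Let $M$ be a closed (compact, without boundary) smooth manifold, let $r\ge2$ be an integer, and put $\T=\R/2\pi\mathbb Z$.

\begin{definition}\label{DEF1}
A sequence of fertilities $\beta_j\in C_c^\infty(0,\infty)$ \emph{realizes} a $C^r$ vector field $X$ on $M$ \emph{with $\nu$ phases} if, for each $j$, the semiflow has an attracting invariant manifold $\mathcal A_j$, consisting of positive functions and $C^r$ diffeomorphic to $\T^\nu\times M$, on which it is given by
\begin{equation}\label{1.5}
\dot\theta=\omega_j+\varepsilon_j\big(\Omega(\xi)+R^1_j(\theta,\xi)\big),\qquad
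\dot\xi=\varepsilon_j\big(X(\xi)+R^2_j(\theta,\xi)\big).
\end{equation}
Here $\Omega\in C^r(M,\R^\nu)$, $\omega_j\in\R^\nu\setminus\{0\}$, $\varepsilon_j>0$, $\varepsilon_j/|\omega_j|\to0$, and $R_j^1,R_j^2\to0$ in $C^r$.
\end{definition}

Thus the births oscillate, and the shape of the oscillation evolves slowly according to $X$. Some phase is unavoidable for Ricker's function, because there is only one positive equilibrium. We fix $\mu$ and $F$ with $\mathcal SF(\bar b)<0$, for instance Ricker's function with any $\alpha>e^2$, and we obtain the following results for every $M$ and $r$.
\begin{itemize}
\item A $C^r$ dense set of vector fields on $M$ is realized with one phase by \emph{unimodal} fertilities (Theorem \ref{THA}).
\item A $C^r$ dense set of vector fields on $M$ is realized with two phases by fertilities for which $\bar u$ is \emph{locally exponentially stable}. Their kernels can be taken in any $L^1$ neighborhood of any critical kernel (Theorem \ref{THB}).
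\end{itemize}
Consequently, as soon as $\alpha>e^2$, the Ricker model can have arbitrarily many stable periodic orbits, or chaotic attractors of arbitrarily large dimension, and such attractors can coexist with a stable equilibrium. The results also apply to monotone birth functions such as $\alpha e^{-u}$.

The realization of vector fields is a classical way of proving that a class of equations has complicated dynamics. We refer to Pol\'a\v cik \cite{Pol} for parabolic equations, and to \cite[Chapter 8]{HMO} for the results of Hale, Faria and Magalh\~aes, and Rybakowski on delay equations. In those works the nonlinearity is chosen to fit the vector field. Here it is a fixed function of one variable, and the only freedom is a probability density. Our proof borrows three ideas. The projection argument of Section \ref{S4} adapts the method used by Vakulenko \cite{Vak} for neural networks. Hoppensteadt and Izhikevich \cite{HI} observed that an external signal containing the differences of the frequencies of several oscillators can program their connections; in Section \ref{S5} the population generates such a signal by itself. Finally, sparse sets of frequencies with prescribed cubic resonances were used for the Schr\"odinger equation in \cite{CKSTT}.

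In Section \ref{S2} we recall what we need about invariant manifolds. Section \ref{S3} reduces \eqref{1.1} to cubic amplitude equations, and Sections \ref{S4} and \ref{S5} show that these equations are universal. The fertilities are constructed in Sections \ref{S6} and \ref{S7}. Section \ref{S8} draws the consequences for the threshold $e^2$.

\section{Normally attracting manifolds}\label{S2}
In Sections \ref{S2}--\ref{S7} we fix $M$, $r$, a $C^\infty$ vector field $X$ on $M$, and $\delta>0$. Our goal is to realize some vector field at $C^r$ distance less than $\delta$ from $X$.

A closed invariant $C^r$ submanifold $\mathcal N$ of a finite-dimensional flow will be called \emph{normally attracting} if there are constants $C$ and $0\le r\eta_1<\eta_2$ such that the linearized flow is bounded by $Ce^{\eta_1|t|}$ on $T\mathcal N$ for $t\in\R$, and by $Ce^{-\eta_2t}$ on the normal bundle for $t\ge0$. We use the following facts \cite{Fen71,HPS}. Every orbit starting near $\mathcal N$ converges exponentially, with uniform constants, to an orbit in $\mathcal N$. Every map $C^r$ close to the time-one map has a normally attracting manifold $C^r$ close to $\mathcal N$, which is its maximal invariant set in a fixed neighborhood of $\mathcal N$.

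\begin{definition}
A finite-dimensional vector field $V$ is \emph{good} if it has a normally attracting manifold $\mathcal N$, and there are a constant $T>0$ and a $C^\infty$ map $\Psi$ from a neighborhood of $\mathcal N$ to $M$, such that $\Psi|_{\mathcal N}$ is a diffeomorphism and
\[
\big\|T\,(D\Psi\, V)\circ(\Psi|_{\mathcal N})^{-1}-X\big\|_{C^r}<\delta .
\]
\end{definition}

\begin{lemma}\label{LE2}
{\rm(i)} A vector field which is $C^r$ close enough to a good one, near its manifold $\mathcal N$, is good.

{\rm(ii)} Let $A_1,\dots,A_l$ be matrices whose eigenvalues have negative real parts, and let $n_1,\dots,n_l$ be positive integers. Consider the system with smooth data
\begin{equation}\label{2.1}
w'=f(w,v,\sigma),\qquad \sigma^{n_j}v_j'=A_j\big(v_j-\phi_j(w)\big)+\sigma f_j(w,v,\sigma),\quad 1\le j\le l .
\end{equation}
If the limit equation $w'=f(w,\phi(w),0)$ is good, then \eqref{2.1} is good for small $\sigma>0$. If the limit equation has a hyperbolic sink $w^*$, then \eqref{2.1} has a hyperbolic sink tending to $(w^*,\phi(w^*))$ as $\sigma\to0$.
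\end{lemma}
\begin{proof}
Part (i) follows from the persistence theorem just recalled. For (ii), assume that $n_1$ is the largest exponent. By Fenichel's theorem \cite{Fen79}, over any compact set of the other variables there is a locally invariant graph $v_1=\phi_1(w)+\sigma\tilde\phi(w,v_2,\dots,v_l,\sigma)$, where $\tilde\phi$ has any prescribed finite smoothness. Its normal rate of attraction is of order $\sigma^{-n_1}$. The system on the graph again has the form \eqref{2.1}, with one block less. After $l$ steps we obtain an equation for $w$ which converges in $C^r$ to the limit equation, and (i) applies to it. The rates along its invariant manifold stay bounded, while the rates of attraction in the eliminated directions tend to infinity. Hence this manifold is normally attracting for \eqref{2.1}. The same argument applies to a sink.
\end{proof}

\section{Reduction to amplitude equations}\label{S3}
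Set
\[
G(x)=\frac{\bar b-F(\bar b+x)}{\gamma}=x+g_2x^2+g_3x^3+O(x^4),
\]
so that $\mathcal SF(\bar b)=6(g_3-g_2^2)$. If $K$ is supported in $(0,a^\star)$, then $x=B-\bar b$ satisfies for $t\ge a^\star$
\begin{equation}\label{3.1}
x(t)+\int_0^{a^\star}K(a)G(x(t-a))\,\dd a=0 .
\end{equation}
We will often adjust finitely many values of $\widehat K$ by means of the next lemma.

\begin{lemma}\label{LE3}
Let $O\subset(0,\infty)$ be an open interval and $P$ a real monic polynomial. There is a subspace $E\subset C_c^\infty(O,\R)$ such that $J\mapsto\widehat J \bmod P$ is an isomorphism from $E$ onto the real polynomials of degree less than $\deg P$. The same $E$ works for all nearby $P$, and the inverse depends continuously on $P$.
\end{lemma}
\begin{proof}
The remainder is the Hermite interpolant of $\widehat J$ at the roots of $P$, and it is continuous in $P$. The map is onto because distinct functions $a^le^{-\lambda a}$ are linearly independent on $O$. Take for $E$ a complement of its kernel.
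\end{proof}

We treat two cases in parallel. In each of them $S$ is a finite set and $\T^\nu$ acts on $z\in\CC^S$.
\begin{itemize}
\item \emph{Case $\nu=1$.} The set $S$ consists of positive odd integers and contains $1$. The action is $z_m\mapsto e^{\ii m\theta}z_m$. We put $Y=\{z:z_1>0\}$.
\item \emph{Case $\nu=2$.} The set $S\subset\mathbb Z$ contains $0$ and $1$. The action is $z_m\mapsto e^{\ii(\theta_1+m\theta_2)}z_m$. We put $Y=\{z:z_1>0,\ e^{\ii\pi/4}z_0>0\}$.
\end{itemize}
The action identifies $\T^\nu\times Y$ with an open subset of $\CC^S$. In these coordinates an equivariant vector field $V$ reads $\dot\theta=\Omega(y)$, $\dot y=V^\flat(y)$. The \emph{quotient} $V^\flat$ is given on $Y$ by
\begin{equation}\label{3.2}
V_m^\flat=V_m-\ii\Omega_mz_m,\qquad
\Omega_m=\begin{cases}m\Im(V_1/z_1),&\nu=1,\\ m\Im(V_1/z_1)+(1-m)\Im(V_0/z_0),&\nu=2.\end{cases}
\end{equation}

\begin{assumption}\label{ASS3}
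The function $K\in C_c^\infty(0,\infty)$ is nonnegative, with integral $\gamma$. The zeros of $\Delta$ in $\CC_+$ are simple, and they are the numbers $\pm\ii\omega_m$, $m\in S$. If $\nu=1$, then $\omega_m=m$. If $\nu=2$, then $\omega_m=(n+m)/L$ for some $L>0$ and some integer $n>4\max_{m\in S}|m|$.
\end{assumption}

Under this assumption, a sum of two of the frequencies $\pm\omega_m$ is never one of them. Hence $H(\varpi)=\widehat K(\ii\varpi)/\Delta(\ii\varpi)$ is defined at such sums. Write $z[\omega_m]=z_m$ and $z[-\omega_m]=\bar z_m$. Given complex numbers $\lambda_m$, $m\in S$, define
\begin{equation}\label{3.3}
V^K_m(z)=\lambda_mz_m+\frac1{\Delta'(\ii\omega_m)}\sum_{\varpi_1+\varpi_2+\varpi_3=\omega_m}\big(g_3-2g_2^2H(\varpi_2+\varpi_3)\big)\,z[\varpi_1]z[\varpi_2]z[\varpi_3],
\end{equation}
where each $\varpi_l$ ranges over $\{\pm\omega_{m'}:m'\in S\}$. This vector field is equivariant. For $\nu=2$ the reason is that exactly one $\varpi_l$ is negative in each term.

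\begin{proposition}\label{PRO3}
Let Assumptions \ref{ASS1} and \ref{ASS3} hold, and let $O$ be an open interval with $K>0$ on $\overline O$. Suppose that the quotient of $V^K$ is good. Then there are $J\in C_c^\infty(O)$ and $\sigma_j\to0$ such that the fertilities $\beta_j=\gamma^{-1}e^{\mu a}(K+\sigma_j^2J)$ realize with $\nu$ phases a vector field $\widetilde X$ with $\|\widetilde X-X\|_{C^r}<\delta$. If $\Re\lambda_m<0$ for all $m$, then $\bar u$ is locally exponentially stable for these fertilities.
\end{proposition}
\begin{proof}
By Lemma \ref{LE3}, choose $J$ with $\widehat J(0)=0$ and $\widehat J(\ii\omega_m)=-\lambda_m\Delta'(\ii\omega_m)$. For small $p$, the function $K_p=K+pJ$ is nonnegative and has integral $\gamma$. Applying $\frac{\dd}{\dd t}+1$ to \eqref{3.1} gives the retarded equation
\begin{equation}\label{3.4}
\dot x(t)+x(t)+\int_0^{a^\star}(K_p'+K_p)(a)\,G(x(t-a))\,\dd a=0
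\end{equation}
on $C([-a^\star,0])$. Along its solutions the left-hand side of \eqref{3.1}, with $K_p$ in place of $K$, is a multiple of $e^{-t}$. It therefore vanishes on small solutions defined on all of $\R$. The characteristic function of \eqref{3.4} is $(\lambda+1)(1+\widehat K_p(\lambda))$.

\medskip\noindent\textit{Step 1: the normal form.}
At $p=0$ there is no root with positive real part. Thus \eqref{3.4} has a local center manifold, of any prescribed finite smoothness jointly with $p$, and solutions near it are exponentially tracked by solutions on it as long as they stay small; see \cite[Chapter 10]{HVL} and \cite{CHT}. Use coordinates $z\in\CC^S$ associated with the eigenfunctions $e^{\ii\omega_mt}$. A polynomial change of coordinates removes the quadratic terms, and also the nonresonant terms of orders $z^3$ and $pz$. Put $p=\sigma^2$ and replace $z$ by $\sigma z$. The reduced equation becomes
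\begin{equation}\label{3.5}
\dot z_m=\ii\omega_mz_m+\sigma^2V_m(z)+O(\sigma^3),
\end{equation}
where $V$ commutes with the linear flow, and the remainder is estimated in $C^{r+1}$ on bounded sets.

We claim that $V=V^K$. On bounded time intervals, the solution of \eqref{3.4} corresponding to the initial value $z$ has the $C^1$ expansion
\[
x(t)=\sigma x_1(t)+\sigma^2x_2(t)+\sigma^3\Big(x_3(t)+2t\Re\sum_mV_m(z)e^{\ii\omega_mt}\Big)+O(\sigma^4).
\]
Here $x_1=2\Re\sum_m z_me^{\ii\omega_mt}$, and $x_2,x_3$ are trigonometric polynomials. The frequencies of $x_2$ are sums of two of the $\pm\omega_m$. The operator $\frac{\dd}{\dd t}+1$ is injective on the span of the functions $t^le^{\ii\varpi t}$, $\varpi\in\R$, so we may insert the expansion in \eqref{3.1}. Let $[\,\cdot\,]_\varpi$ denote the coefficient of $e^{\ii\varpi t}$. At order two we get $[x_2]_\varpi=-g_2H(\varpi)[x_1^2]_\varpi$. At order three, since $\widehat K(\ii\omega_m)=-1$, we get
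\[
\Delta'(\ii\omega_m)V_m(z)+\widehat J(\ii\omega_m)z_m-[2g_2x_1x_2+g_3x_1^3]_{\omega_m}=0 .
\]
This is \eqref{3.3}.

\medskip\noindent\textit{Step 2: the invariant manifold.}
Let $\mathcal N\subset Y$, $\Psi$ and $T$ be given by the goodness of the quotient. Then $\T^\nu\times\mathcal N$ is normally attracting for $V$. Indeed, the variation of $\theta$ is obtained by integrating that of $y$, which costs at most a factor $1+|t|$ in the tangential bound. In the time $\tau=\sigma^2t$, equation \eqref{3.5} reads
\[
\theta'=\sigma^{-2}\omega+\Omega(y)+O(\sigma),\qquad y'=V^\flat(y)+O(\sigma),
\]
with $\omega=1$ or $\omega=(n/L,1/L)$. Choose $\sigma_j\to0$ with $\sigma_j^{-2}\omega\in2\pi\mathbb Z^\nu$. The substitution $\theta\mapsto\theta-\sigma_j^{-2}\omega\tau$ removes the large term. It changes neither the time-one map nor the bounds on the derivatives of the remainders with respect to $(\theta,y)$. Hence the time-one maps converge in $C^r$ to that of $V$.

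For large $j$ these maps have normally attracting manifolds $\mathcal N_j$, which converge in $C^r$ to $\T^\nu\times\mathcal N$. The flow commutes with its time-one map and $\mathcal N_j$ is locally maximal, so $\mathcal N_j$ is invariant under the flow. In the coordinates $(\theta,\Psi(y))$, the flow on $\mathcal N_j$ has the form \eqref{1.5}, with $\varepsilon_j=\sigma_j^2/T$ and with the vector field $\widetilde X=T(D\Psi\,V^\flat)\circ(\Psi|_{\mathcal N})^{-1}$.

\medskip\noindent\textit{Step 3: return to $L^1$.}
Regard $\mathcal N_j$ as a subset of $C([-a^\star,0])$. Each $\varphi\in\mathcal N_j$ lies on a small solution $x^\varphi$ defined on $\R$, and this solution satisfies \eqref{3.1} with the kernel $K_p$. Put
\[
u^\varphi(a)=e^{-\mu a}F\big(\bar b+x^\varphi(-a)\big),\qquad a\ge0 .
\]
By \eqref{1.3} and \eqref{1.4}, the map $\varphi\mapsto u^\varphi$ conjugates the flow on $\mathcal N_j$ to $U$. By \eqref{1.5}, the derivatives of order at most $r$ of $\varphi\mapsto x^\varphi(-a)$ are $O(e^{C\sigma_j^2a})$, with $C$ independent of $j$. So the map is $C^r$ into $L^1$ once $C\sigma_j^2<\mu$. It is an injective immersion, because $F'(\bar b)\ne0$ and the restriction of $u^\varphi$ to $(0,a^\star)$ determines $\varphi$. Let $\mathcal A_j$ be its image.

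Let $u_0$ be close to $\mathcal A_j$. Gronwall's inequality in \eqref{1.4} shows that the segment of $B-\bar b$ on $[0,a^\star]$ is uniformly close to $\mathcal N_j$. For $t\ge a^\star$ this function solves \eqref{3.4}. By the tracking properties of the center manifold and of $\mathcal N_j$, we have $|B(t)-\bar b-x^\varphi(t)|\le Ce^{-ct}$ for some $\varphi\in\mathcal N_j$. Formula \eqref{1.3} now shows that $\mathcal A_j$ is attracting.

Finally, the root $\ii\omega_m$ moves to $\ii\omega_m+p\lambda_m+O(p^2)$, and the roots off the imaginary axis stay in the open left half-plane. If all $\Re\lambda_m<0$, the zero solution of \eqref{3.4} is thus exponentially stable for small $p>0$. The preceding argument transfers this property to $\bar u$.
\end{proof}

\section{Networks of cubic oscillators}\label{S4}
In this section we show that cubic oscillators can produce any dynamics, provided that their affine coupling can be chosen freely.

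\begin{lemma}\label{LE4}
There is an integer $n$ with the following property. For all $s_j\in\CC$ and $\kappa_j\in\CC\setminus\{0\}$, $1\le j\le n$, there are $b\in\CC^n$ and $W\in\CC^{n\times n}$ such that the system
\begin{equation}\label{4.1}
w'=b+Ww+\mathcal Q(w),\qquad \mathcal Q_j(w)=w_j\big(s_j|w|^2+\kappa_j|w_j|^2\big),
\end{equation}
is good. Here $|w|^2=\sum_l|w_l|^2$.
\end{lemma}
\begin{proof}
\textit{Step 1: a good polynomial field of low degree.}
Embed $M$ in a Euclidean space. Extend $X$ to a tubular neighborhood and add a strong contraction along the fibers. This field is good, and by Lemma \ref{LE2}(i) so is a polynomial approximation of it.

If its degree is at least three, introduce variables $v_{jl}$ with $\sigma v_{jl}'=-(v_{jl}-\xi_j\xi_l)$, and replace one factor $\xi_j\xi_l$ by $v_{jl}$ in each monomial of top degree. By Lemma \ref{LE2}(ii) we get a good field of lower degree. By induction there is a good field $f$ of degree at most two on some $\R^d$. The same lemma, with $\Im\xi$ as the fast variable, shows that
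\[
P(\xi)=\sigma^{-1}(\bar\xi-\xi)+f(\xi),\qquad\xi\in\CC^d,
\]
is good for a small $\sigma>0$.

The components of $P$ lie in the space $\mathcal P$ of complex polynomials of degree at most two in $\xi$ and at most one in $\bar\xi$. This space is spanned by the functions $\ell^2\bar\ell$ with $\ell(\xi)=a_0+\sum_ja_j\xi_j$. Indeed, a linear functional which annihilates them gives a polynomial in $(a,\bar a)$ that vanishes identically, and its coefficients are positive multiples of the values of the functional on the monomials of $\mathcal P$. Fix a basis $\ell_l^2\bar\ell_l$, $1\le l\le D$, and put $n=d+3D$.

\medskip\noindent\textit{Step 2: choice of the coupling.}
Split $\{d+1,\dots,n\}$ into triples $T_1,\dots,T_D$. For each $l$ choose a nonzero vector $(u_j)_{j\in T_l}$, and then numbers $t_j>0$, such that
\begin{equation}\label{4.2}
\sum_{j\in T_l}u_j=\sum_{j\in T_l}u_js_j=0,\qquad \sum_{j\in T_l}u_j\kappa_jt_j^2\ne0 .
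\end{equation}
After scaling $u$, the last sum equals one. Define an affine map $\Lambda:\CC^d\to\CC^n$ by $\Lambda_j(\xi)=\xi_j$ for $j\le d$ and $\Lambda_j(\xi)=t_j\ell_l(\xi)$ for $j\in T_l$. For vectors $P_1,\dots,P_D\in\CC^d$, define
\[
\Pi w=(w_1,\dots,w_d)+\sum_{l=1}^DP_l\sum_{j\in T_l}\frac{u_j}{t_j}w_j .
\]
By \eqref{4.2} we have $\Pi\Lambda(\xi)=\xi$ and
\[
\Pi\mathcal Q(\Lambda(\xi))=\big(\mathcal Q_j(\Lambda(\xi))\big)_{j\le d}+\sum_{l=1}^DP_l\,\ell_l^2\bar\ell_l .
\]
The first term belongs to $\mathcal P^d$ and does not depend on the $P_l$. We can therefore choose the $P_l$ so that the right-hand side is $P(\xi)$.

Now let $b+Ww=-\eta^{-1}(w-\Lambda(\Pi w))$. In the coordinates $\xi=\Pi w$ and $v=w-\Lambda(\xi)\in\ker\Pi$, system \eqref{4.1} reads
\[
\xi'=\Pi\mathcal Q(\Lambda(\xi)+v),\qquad \eta v'=-v+O(\eta).
\]
It is good for small $\eta>0$ by Lemma \ref{LE2}(ii).
\end{proof}

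\section{Universality of the amplitude equations}\label{S5}
If $\nu=1$, put $I=S\cup(-S)$ and $z_{-m}=\bar z_m$. If $\nu=2$, put $I=S$. The fields $V^K$ of Sections \ref{S6} and \ref{S7} will approximate
\begin{equation}\label{5.1}
\dot z_m=\lambda_mz_m+c_mN_m(z),\qquad
N_m(z)=\sum_{\substack{m_1,m_2,m_3\in I\\ m_1+m_2-m_3=m}}z_{m_1}z_{m_2}\bar z_{m_3}+\varkappa\|z\|^2z_m,
\end{equation}
where $m\in S$ and $\|z\|^2=\sum_{m\in I}|z_m|^2$. The linear part of \eqref{5.1} is diagonal, so the coupling required by Lemma \ref{LE4} has to be created by resonances.

\begin{proposition}\label{PRO5}
{\rm(i)} Let $\nu=1$ and $\varkappa\ge0$. Let $c_m$ be given for all positive odd $m$, with $\Re c_m<0$ and $\Im c_m\le0$. Then there are $S$ and $(\lambda_m)$ for which the quotient of \eqref{5.1} is good.

{\rm(ii)} Let $\nu=2$ and $\varkappa=0$. Then there are $S$, nonzero numbers $c_m$, and numbers $\lambda_m$ with $\Re\lambda_m<0$, for which the quotient of \eqref{5.1} is good.
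\end{proposition}
\begin{proof}
Let $n$ be given by Lemma \ref{LE4}. The set $S$ will consist of a \emph{clock}, which settles at an equilibrium of the quotient, of $n$ weak \emph{oscillators}, and of still weaker \emph{links}.

\medskip\noindent\textit{Step 1: the first modes of the clock.}
In case (i), start with $S=\{1\}$ and $\lambda_1=1$. Since $N_1=(3+2\varkappa)|z_1|^2z_1$ and $\Re c_1<0$, the quotient has a hyperbolic sink with $z_1>0$.

In case (ii), start with $S=\{-1,0,1\}$ and
\[
\dot z_0=(1+3\ii)\big(N_0-(8+2\ii)z_0\big),\qquad \dot z_{\pm1}=3\ii\big(N_{\pm1}-(11-4\ii)z_{\pm1}\big).
\]
Thus $\lambda_0=-2-26\ii$ and $\lambda_{\pm1}=-12-33\ii$. With $\rho_m=|z_m|^2$ and $\chi=\arg(z_1z_{-1}\bar z_0^2)$, we have
\[
\frac{N_0}{z_0}=\rho_0+2\rho_1+2\rho_{-1}+2\sqrt{\rho_1\rho_{-1}}\,e^{\ii\chi},\qquad
\frac{N_{\pm1}}{z_{\pm1}}=2\rho_0+\rho_{\pm1}+2\rho_{\mp1}+\rho_0\sqrt{\frac{\rho_{\mp1}}{\rho_{\pm1}}}\,e^{-\ii\chi}.
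\]
Hence $z_{\pm1}=1$, $z_0=2e^{-\ii\pi/4}$ is an equilibrium. In the linearized quotient, the variable $\rho_1-\rho_{-1}$ decouples, with eigenvalue $-24$. In the variables $(\rho_0,\frac12(\rho_1+\rho_{-1}),\chi)$, the linearization is twice the matrix
\[
\begin{pmatrix}4&-8&-8\\3&0&0\\3&-5&-6\end{pmatrix},
\]
whose characteristic polynomial is $\lambda^3+2\lambda^2+24\lambda+24$. By the Routh--Hurwitz criterion, the equilibrium is a hyperbolic sink of the quotient. In the rest of case (ii) we take $c_m=1$ for the oscillators and $c_m=-1$ for all other new modes.

\medskip\noindent\textit{Step 2: the full clock.}
Let $\zeta=e^{4\pi\ii/3}$. For $l=1,\dots,4n+12$ in turn, add the mode $3^l$ in case (i), and both modes $\pm3^l$ in case (ii). For a new mode $m=\pm3^l$, put $h_m=\zeta^{\pm1}$ and $\lambda_m=-c_m/(\eta h_m)$, with $\eta>0$. The conditions on $c_m$ give $\Re(c_m/h_m)>0$.

The only representation $m=m_1+m_2-m_3$ by earlier modes is $m_1=m_2=-m_3=m/3$. With $z_m=\eta y_m$, the equations of the earlier modes change by $O(\eta)$, and
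\[
\eta\dot y_m=-\frac{c_m}{h_m}\big(y_m-h_mz_{m/3}^2\bar z_{-m/3}\big)+O(\eta).
\]
By Lemma \ref{LE2}(ii), the quotient still has a hyperbolic sink for small $\eta$. Recall that $\zeta^3=1$. Taking the successive values of $\eta$ small enough, we end with a hyperbolic sink $z^*$ such that
\begin{equation}\label{5.2}
z^*_{\pm3^l}\ne0,\qquad \big|\arg\big(z^*_{\pm3^l}\,\zeta^{\mp1}\big)\big|<\tfrac1{100},\qquad 1\le l\le4n+12 .
\end{equation}
The parameters of the clock are now fixed.

\medskip\noindent\textit{Step 3: the remaining frequencies.}
Put $p_l=81^l$ and $q=p_{n+1}+p_{n+2}+p_{n+3}$. We add the following distinct positive odd integers to $S$:
\[
\begin{array}{lll}
\text{oscillators:}& q_j=q+2p_j,&1\le j\le n,\\
\text{links of the pair } j<l\le n:& e=q+xp_j+x'p_l,&(x,x')\in\{(1,1),(3,1),(1,3)\},\\
\text{links of the index } j\le n:& e=p_{n+1}+p_{n+2}+xp_j,&x\in\{1,3\}.
\end{array}
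\]
To find the resonances, define the \emph{weight} of an integer as the number of nonzero digits in its expansion in base three with digits $0,\pm1$. We use three facts.
\begin{itemize}
\item[(a)] Adding $\pm3^l$ increases the weight by at most one. So a signed sum of $i$ clock frequencies has weight at most $i$.
\item[(b)] If all $|x_l|\le13$, the weight of $\sum x_lp_l$ is the sum of the weights of the $x_l$. A nonzero even integer has weight at least two.
\item[(c)] If an integer has weight $i\in\{2,3\}$ and no two adjacent nonzero digits, its expansion is, up to order, its only representation as a sum of $i$ elements of $\{0,\pm1,\pm3,\pm9,\dots\}$. Indeed, a zero term or a repeated exponent gives a smaller weight or two adjacent nonzero digits.
\end{itemize}

Consider a relation $m_1+m_2-m_3-m=0$ which contains an oscillator and no link. The oscillators contribute $(\sum\epsilon_j)q+\sum2\epsilon_jp_j$, with integers $\epsilon_j$ such that $\sum|\epsilon_j|\le4$. By (b), this number has weight at least four unless all $\epsilon_j$ vanish. By (a), its weight is at most three. So the frequencies cancel in pairs, and the corresponding monomial of $N_m$ has the form $|z_{m'}|^2z_m$.

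Now scale the variables on $Y$ as follows:
\[
z_{\rm clock}=z^*+\sigma^2v,\qquad z_{q_j}=\sigma w_j,\qquad z_e=\sigma^3y_e .
\]
Let $e$ be a link of the pair $j<l$. The numbers $e$, $e+q_i$ for any $i$, and $e-q_i$ for $i\ne j,l$, have weight at least four. On the other hand, $e-q_j=(x-2)p_j+x'p_l$ and $e-q_l=xp_j+(x'-2)p_l$. Therefore
\begin{equation}\label{5.3}
N_e=\sigma(A_{ej}w_j+A_{el}w_l)+O(\sigma^2),
\end{equation}
where $A_{ej}$ is $3$ (if $\nu=1$) or $2$ (if $\nu=2$) times the sum of $z^*_{m_2}\bar z^*_{m_3}$ over the clock indices with $m_2-m_3=e-q_j$. By (c) and \eqref{5.2}, $A_{ej}$ is nonzero. Its argument is within $\frac2{100}$ of that of $1$ if $x=1$, and of that of $\zeta^2$ if $x=3$. The same holds for $A_{el}$ and $x'$. Hence, for the three links of a pair,
\begin{equation}\label{5.4}
\text{the arguments of } u_e:=\bar A_{ej}A_{el}\text{ are within }\tfrac1{20}\text{ of those of }1,\ \zeta,\ \zeta^2 .
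\end{equation}

Let $e$ be a link of the index $j$. Then (c) applies to $e$ and to $e-q_j=(x-2)p_j-p_{n+3}$, while all the other numbers $e\pm q_i$ have weight at least four. Thus
\begin{equation}\label{5.5}
N_e=A_{e0}+\sigma A_{ej}w_j+O(\sigma^2),
\end{equation}
with nonzero coefficients. For the two links of an index, \eqref{5.2} shows that
\begin{equation}\label{5.6}
\text{the arguments of } u_e:=\bar A_{ej}A_{e0}\text{ are within }\tfrac1{20}\text{ of those of }\zeta^2,\ 1 .
\end{equation}
Put $A_{ej}=0$ in all remaining cases. The same list of relations gives
\begin{equation}\label{5.7}
N_{q_j}=\big(\kappa'\|z\|^2-\kappa''|z_{q_j}|^2\big)z_{q_j}+\sigma^3\sum_e\bar A_{ej}y_e+O(\sigma^4),
\end{equation}
where $(\kappa',\kappa'')=(3+\varkappa,3)$ if $\nu=1$, and $(\kappa',\kappa'')=(2,1)$ if $\nu=2$.

\medskip\noindent\textit{Step 4: the limit $\sigma\to0$.}
Let $\Omega^*_m$ be the value of $\Omega_m$ in \eqref{3.2} at $z^*$. Take complex parameters $W_j^0$ and $h_e$ with
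\begin{equation}\label{5.8}
\Re(c_e/h_e)>0 .
\end{equation}
Put $n_e=2$ for the links of pairs and $n_e=3$ for the links of indices. Define
\[
\lambda_{q_j}=\ii\Omega^*_{q_j}-\kappa'c_{q_j}\|z^*\|^2+\sigma^2W_j^0,\qquad \lambda_e=-\sigma^{-n_e}c_e/h_e .
\]
In case (ii), all the $\lambda_m$ have negative real parts when $\sigma$ is small. By Step 3, in the time $\sigma^2t$ the quotient system is
\begin{align*}
\sigma^2v'&=A_*v+|w|^2v_0+O(\sigma),\\
\sigma^{n_e+2}y_e'&=-\frac{c_e}{h_e}\big(y_e-h_e\Phi_e(w)\big)+O(\sigma),\\
w_j'&=\big(W_j^0+L_j(v,|w|^2)-\kappa''c_{q_j}|w_j|^2\big)w_j+c_{q_j}\sum_e\bar A_{ej}y_e+O(\sigma).
\end{align*}
Here $\Phi_e=A_{ej}w_j+A_{el}w_l$ in the case \eqref{5.3}, and $\Phi_e=A_{e0}$ in the case \eqref{5.5}. The matrix $A_*$ is the linearization of the clock at its sink, and $v_0$ is a constant vector. The real-linear function $L_j$ is the coefficient of $\sigma^2$ in $\kappa'c_{q_j}\|z\|^2-\ii\Omega_{q_j}$. The links enter the equations of the clock only at order $\sigma^3$, so $A_*$, $v_0$ and $L_j$ do not depend on $h_e$ or $W_j^0$. All remainders are smooth in the variables and in $\sigma$.

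This system has the form \eqref{2.1}. In the limit, $v=-|w|^2A_*^{-1}v_0$ and $y_e=h_e\Phi_e(w)$. The limit equation is therefore \eqref{4.1}, with $\kappa_j=-\kappa''c_{q_j}\ne0$ and with numbers $s_j$ independent of $h_e$ and $W^0_j$. For $j<l$ its coefficients are
\[
W_{jl}=c_{q_j}\sum_eh_eu_e,\qquad W_{lj}=c_{q_l}\sum_eh_e\bar u_e,
\]
where the sums run over the three links of the pair. Also $b_j=c_{q_j}\sum_eh_eu_e$, where the sum runs over the two links of the index $j$.

\medskip\noindent\textit{Step 5: every coupling is attained.}
Fix a pair. By \eqref{5.4}, the map $h\mapsto(\sum h_eu_e,\sum h_e\bar u_e)$ from $\CC^3$ to $\CC^2$ is onto. Moreover $0$ is interior to the triangle with vertices $u_e$, so the kernel of this map contains a vector with positive entries. Since $\Re c_e<0$, subtracting a large multiple of this vector from any preimage ensures \eqref{5.8}. Hence $W_{jl}$ and $W_{lj}$ are arbitrary.

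Fix an index $j$. Under \eqref{5.8}, the number $h_eu_e$ ranges over the open half-plane with inner normal $c_eu_e$. The arguments of the two numbers $c_e$ differ by less than $\pi/2$, so by \eqref{5.6} the two half-planes are distinct. Their sum is then $\CC$, and $b_j$ is arbitrary.

Finally, $W_{jj}$ is adjusted by $W_j^0$. Choose $b$ and $W$ by Lemma \ref{LE4}. Then Lemma \ref{LE2}(ii) shows that the quotient of \eqref{5.1} is good for small $\sigma$.
\end{proof}

\section{Realization with a unimodal fertility}\label{S6}
A function is \emph{unimodal} if it is nondecreasing up to some age and nonincreasing afterwards. In this section $\nu=1$ and $O=(9\pi/4,11\pi/4)$.

\begin{lemma}\label{LE6}
Let $\gamma>1$. There are numbers $d_m$, for positive odd $m$, with $\Re d_m>0>\Im d_m$ and with the following property. For every $S$ there is a sequence of functions $K$ satisfying Assumption \ref{ASS3}, along which
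\[
\Delta'(\ii m)\to d_m\quad(m\in S),\qquad H(l)\to\tfrac12\quad(l\ne0\text{ even}).
\]
Each of them satisfies $K>0>K'$ on $\overline O$, and $K(a)e^{\mu'a}$ is unimodal for all small $\mu'\ge0$.
\end{lemma}
\begin{proof}
\textit{Step 1: a measure for which all odd frequencies are critical.}
Let $Q_0=\pi^{-1}\mathbf 1_{[0,\pi]}$, so that $\widehat Q_0(\lambda)=(1-e^{-\pi\lambda})/(\pi\lambda)$. For $A>0$, the function $1+A\widehat Q_0$ has no zero in $\CC_+$. Indeed, taking real parts in $\pi\lambda+A(1-e^{-\pi\lambda})=0$ gives $e^{-\pi\lambda}=1$, and then $\lambda=0$, where the function equals $1+A$. We can therefore fix $A>0$ and a small $\eta\in(0,1)$, with $A+\eta=(\gamma-1)/2$, such that $1+\widehat Q$ has no zero in $\CC_+$ for
\[
Q=AQ_0+\eta\,Q_0*Q_0 .
\]
Since $\widehat Q$ tends to zero at infinity in $\{\Re\lambda\ge-1\}$, the function $1/(1+\widehat Q)$ is bounded on some half-plane $\Re\lambda\ge-\eta_0$, $\eta_0>0$. Put
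\[
D(a)=Q(a)+Q(a-\pi)=\frac A\pi\mathbf 1_{[0,2\pi]}(a)+\frac\eta{\pi^2}\min(a,\pi,3\pi-a)_+ .
\]
With $\delta_\pi$ the Dirac mass at $\pi$, the measure $\delta_\pi+D$ has mass $\gamma$. Its characteristic function is $\Delta_*=(1+e^{-\pi\lambda})(1+\widehat Q)$. We have $\Delta_*(\ii l)=2$ for even $l\ne0$. For odd $m$ we define
\[
d_m=\Delta_*'(\ii m)=\pi\big(1+\widehat Q(\ii m)\big)=\pi-\frac{4\eta}{\pi m^2}-\frac{2A\ii}{m}.
\]

\medskip\noindent\textit{Step 2: selection of the frequencies in $S$.}
For small $s>0$, consider the measure $(1-s)\delta_\pi+D_s$, where
\[
D_s(a)=D(a)+\frac s{2\pi}\mathbf 1_{[0,2\pi]}(a)-\frac{2s}\pi\mathbf 1_{[2\pi,3\pi]}(a)\sum_{m\in S}\cos ma .
\]
It has mass $\gamma$. The function $D_s$ increases on $(0,\pi)$, is constant on $(\pi,2\pi)$, jumps down at $2\pi$, and has negative derivative on $(2\pi,3\pi)$. Its left limit at $3\pi$ is $2s|S|/\pi>0$. So it is nonnegative and unimodal.

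The characteristic function is $\Delta_s=\Delta_*+sE$, where $E$ is independent of $s$ and bounded on $\Re\lambda\ge-\eta_0$. For odd $m$, orthogonality on $[2\pi,3\pi]$ gives $E(\ii m)=0$ if $|m|\in S$, and $E(\ii m)=1$ otherwise. Apply Rouch\'e's theorem to $1+e^{-\pi\lambda}+sE/(1+\widehat Q)$, on discs of a fixed small radius centered at the points $\ii m$, $m$ odd. For small $s$ there is one simple zero in each disc, and no other zero in $\CC_+$. This zero is
\[
\ii m-sE(\ii m)/d_m+O(s^2),
\]
uniformly in $m$, and it is exactly $\ii m$ if $|m|\in S$. Since $\inf_m\Re(1/d_m)>0$, the zeros of $\Delta_s$ in $\CC_+$ are precisely $\pm\ii m$, $m\in S$.

\medskip\noindent\textit{Step 3: smoothing.}
Fix such an $s$. Approximate $\delta_\pi$ by probability densities $\varphi$ concentrating at $\pi$, and approximate $D_s$ in $L^1$ by functions $\widetilde D$ equal to $D_s$ near $\overline O$. We take both in $C_c^\infty(0,4\pi)$, nondecreasing on $(0,\pi)$, nonincreasing on $(\pi,\infty)$, and constant near $\pi$. Put
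\[
K(a)=\big((1-s)\varphi(a)+\widetilde D(a)\big)e^{-\eta'(a-\pi)^2}+J(a),\qquad \eta'\downarrow0 .
\]
Here $J\in C_c^\infty(O)$ is given by Lemma \ref{LE3} so that $\int K=\gamma$ and $\Delta(\ii m)=0$ for $m\in S$. Along the approximation, $J\to0$ in $C^1$ and $\Delta\to\Delta_s$ locally uniformly. Eventually $|\widehat K|\le1-s/2$ outside a fixed compact subset of $\CC_+$, by the Riemann--Lebesgue lemma for $D_s$. Hurwitz's theorem then gives the zeros required in Assumption \ref{ASS3}.

Eventually we also have $K>0>K'$ on $\overline O$. For small $\mu'\ge0$, the maximum of $e^{\mu'a-\eta'(a-\pi)^2}$ is attained in the interval around $\pi$ where $\varphi$ and $\widetilde D$ are constant. Hence $Ke^{\mu'a}$ is unimodal. Letting $s\to0$, with a fine enough approximation for each $s$, gives the required sequence.
\end{proof}

\begin{theorem}\label{THA}
Let Assumption \ref{ASS1} hold, with $\mathcal SF(\bar b)<0$, and let $\mu>0$. For every closed manifold $M$ and every $r\ge2$, a dense set of $C^r$ vector fields on $M$ is realized with one phase by fertilities $\beta_j$ such that both $\beta_j$ and $\beta_je^{-\mu a}$ are unimodal.
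\end{theorem}
\begin{proof}
Let $g=g_3-g_2^2<0$. Since $H(0)=\gamma/(1+\gamma)$, along the sequence of Lemma \ref{LE6} the field \eqref{3.3} converges to \eqref{5.1} with
\[
c_m=\frac g{d_m},\qquad \varkappa=\frac{g_2^2}{|g|}\,\frac{\gamma-1}{\gamma+1}.
\]
These numbers do not depend on $S$, and they satisfy the hypotheses of Proposition \ref{PRO5}(i). Take $S$ and $(\lambda_m)$ from that proposition. By Lemma \ref{LE2}(i), the quotient of $V^K$ is good for some $K$ of the sequence.

Fix a small $\mu'>0$ such that $Ke^{\mu'a}$ is unimodal, with negative derivative on $\overline O$. Proposition \ref{PRO3} gives the conclusion for the mortality $\mu'$, because $C^1$ small perturbations supported in $O$ preserve the unimodality of $K$ and of $Ke^{\mu'a}$. Finally, let $T=\mu/\mu'$. The substitution $u(t,a)\mapsto u(Tt,Ta)$ transforms the model with data $(\mu',\beta)$ into the model with data $(\mu,T\beta(T\cdot))$.
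\end{proof}

\section{Realization with a stable equilibrium}\label{S7}
In this section $\nu=2$. We first approximate a critical kernel by a smooth one with a single pair of critical roots. We then split this pair into a cluster.

\begin{lemma}\label{LE71}
Assume $(g_2,g_3)\ne(0,0)$. Every critical $K^\circ\in L^1_+$ with integral $\gamma$ is an $L^1$ limit of nonnegative functions $K\in C_c^\infty(0,\infty)$ with integral $\gamma$, such that $\Delta$ has exactly two zeros $\pm\ii\omega$ in $\CC_+$, both simple, and
\begin{equation}\label{7.1}
g:=3g_3-2g_2^2H(2\omega)-4g_2^2H(0)\ne0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Delta^\circ=1+\widehat K^\circ$, and let $\chi$ be a probability density on $(0,\infty)$. For small $\eta>0$ and $0\le s<1$, the function $\Delta^\circ(\lambda+\eta)(1+s\widehat\chi(\lambda))$ is the characteristic function of a nonnegative stable kernel. Its mass is $\gamma$ for a suitable $s=s(\eta)\to0$. Stability is open in $L^1$, since $\Delta\to1$ at infinity in $\CC_+$. Hence $K^\circ$ is a limit of stable nonnegative functions $K^j\in C_c^\infty(0,\infty)$ of mass $\gamma$.

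Let $\ii\omega^\circ$ be a zero of $\Delta^\circ$; necessarily $\omega^\circ\ne0$. The Gram matrix of $1,\cos\omega^\circ a,\sin\omega^\circ a$ in $L^2(K^\circ\dd a)$ is invertible. So there are linear combinations $\phi_j\to0$ of these functions such that $K^j(1+\phi_j)$ has mass $\gamma$ and has transform $-1$ at $\ii\omega^\circ$. Let $t\in(0,1]$ be the first value for which $K=K^j(1+t\phi_j)$ is not stable. By Hurwitz's theorem $K$ is critical. It has finitely many imaginary roots, because $\Delta$ is entire.

Choose a nearby configuration of roots, symmetric under conjugation and with the same total multiplicity, in which one simple pair $\pm\ii\omega$ stays on the axis and all the others have negative real parts. Lemma \ref{LE3} gives a small perturbation of $K$, of integral zero and supported where $K>0$, which has these roots. By Rouch\'e's theorem it has no other root in $\CC_+$. If $g_2=0$, then \eqref{7.1} holds. Otherwise we obtain \eqref{7.1} by a further small perturbation which changes $\widehat K(2\ii\omega)$ and preserves $\widehat K(0)$ and $\widehat K(\ii\omega)$.
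\end{proof}

\begin{lemma}\label{LE72}
Let $K$ and $\omega>0$ be as in Lemma \ref{LE71}. Let $S$ be given, and let $d_m\in\CC\setminus\{0\}$, $m\in S$. For all large integers $n$ and $L=n/\omega$, there is a function $K_L$ satisfying Assumption \ref{ASS3} with $\omega_m=\omega+m/L$, such that
\[
\|K_L-K\|_{L^1}\to0,\qquad \Delta_L'(\ii\omega_m)\to d_m\qquad(n\to\infty),
\]
where $\Delta_L=1+\widehat K_L$.
\end{lemma}
\begin{proof}
\textit{Step 1: a factor with prescribed zeros.}
Let $\chi\in C_c^\infty(0,\infty)$ be a probability density. The only zero of $1-\widehat\chi$ in $\CC_+$ is the simple zero $0$. Put
\[
Z(s)=\big(1+\widehat\varphi(s)\big)^N\prod_{m\in S\setminus\{0\}}\big(1-\widehat\chi(s-\ii m)\big),
\]
where $\varphi\in C_c^\infty((0,\infty),\CC)$ and $\|\varphi\|_{L^1}<1$. The zeros of $sZ(s)$ in $\CC_+$ are the points $\ii m$, $m\in S$, and they are simple. The first factor can be given any nonzero values at these points. Indeed, their principal $N$-th roots tend to one as $N\to\infty$, so interpolation as in Lemma \ref{LE3} gives a small $\varphi$. We can thus arrange that
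\begin{equation}\label{7.2}
\Delta'(\ii\omega)\,(sZ)'(\ii m)=d_m,\qquad m\in S .
\end{equation}
Expanding the product gives $Z=1+\widehat\rho$, with $\rho$ smooth and supported in some $[a_0,a_1]\subset(0,\infty)$. Define
\[
\rho_L(a)=L^{-1}\rho(a/L)e^{\ii\omega a},\qquad \varrho_L=\rho_L+\bar\rho_L+\rho_L*\bar\rho_L .
\]
Then $\varrho_L$ is real, and
\[
Z_L(\lambda):=1+\widehat\varrho_L(\lambda)=Z\big(L(\lambda-\ii\omega)\big)\,\overline{Z\big(L(\bar\lambda-\ii\omega)\big)} .
\]

\medskip\noindent\textit{Step 2: positivity and normalization.}
Take a smooth $J$, supported where $K>0$, with $\widehat J(0)=1$ and $\widehat J(\ii\omega)=0$. For small $|t|$, put $K^t=K-tJ\ge0$ and $\Delta^t=1+\widehat{K^t}$. The product $\Delta^tZ_L$ is the characteristic function of $K^t+E_L$, where $E_L=\varrho_L+K^t*\varrho_L$. Because $\widehat{K^t}(\ii\omega)=-1$, we have the cancellation
\[
(\rho_L+K^t*\rho_L)(a)=\frac{e^{\ii\omega a}}L\int_0^\infty K^t(a')e^{-\ii\omega a'}\Big[\rho\Big(\frac{a-a'}L\Big)-\rho\Big(\frac aL\Big)\Big]\dd a'=O(L^{-2}).
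\]
Since $\|\rho_L\|_{L^1}$ is constant, it follows that $|E_L|\le CL^{-2}$, uniformly in $t$. For large $L$, the support of $E_L$ lies in $[a_0L,3a_1L]$.

Let $\psi$ be the convolution of $C\mathbf 1_{[0,2\pi N']}$ with a smooth probability density supported in $(0,a_0)$, where $N'$ is an integer with $2\pi N'>3a_1$. Then $\psi=C$ on $[a_0,3a_1]$, and $\widehat\psi(\ii l)=0$ for every integer $l\ne0$. Therefore
\[
K_L=K^t+E_L+L^{-2}\psi(\cdot/L)\ge0,\qquad \Delta_L(\lambda)=\Delta^t(\lambda)Z_L(\lambda)+L^{-1}\widehat\psi(L\lambda).
\]
The condition $\int K_L=\gamma$ reads $(1+\gamma-t)Z_L(0)+L^{-1}\widehat\psi(0)=1+\gamma$. As $Z_L(0)\to1$, it has a solution $t=t_L\to0$, which we now use. Then $K_L\to K$ in $L^1$.

\medskip\noindent\textit{Step 3: the zeros.}
Since $L\omega_m=n+m$, we have $\Delta_L(\ii\omega_m)=0$ for $m\in S$. By symmetry it suffices to look for other zeros in the quadrant $\Re\lambda\ge0$, $\Im\lambda\ge0$. There $|\Delta^t(\lambda)|\ge c\min(1,|\lambda-\ii\omega|)$, with $c>0$ independent of small $t$. Write $\lambda=\ii\omega+s/L$.

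Fix $R$ large. If $|s|\ge R$ and $L$ is large, both factors of $Z_L$ have modulus at least $1/2$. Hence $L|\Delta_L(\lambda)|\ge cR/4-\|\psi\|_{L^1}>0$. On the other hand, locally uniformly in $s\in\CC$,
\[
L\,\Delta_L(\ii\omega+s/L)\longrightarrow\Delta'(\ii\omega)\,sZ(s).
\]
By Hurwitz's theorem, for large $L$ the only zeros with $|s|\le R$ and $\Re s\ge0$ are the known ones, and they are simple. The convergence of the derivatives follows from \eqref{7.2}.
\end{proof}

\begin{theorem}\label{THB}
Let Assumption \ref{ASS1} hold, with $(F''(\bar b),F'''(\bar b))\ne(0,0)$, and let $\mu>0$. Let $k^\circ$ be any critical probability density, and let $\eta>0$. For every closed manifold $M$ and every $r\ge2$, a dense set of $C^r$ vector fields on $M$ is realized with two phases by fertilities $\beta_j$ such that $\bar u$ is locally exponentially stable and
\[
\|\beta_je^{-\mu a}-k^\circ\|_{L^1}<\eta .
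\]
\end{theorem}
\begin{proof}
Take $S$, $(c_m)$ and $(\lambda_m)$ from Proposition \ref{PRO5}(ii). Take $K$ from Lemma \ref{LE71}, with $\|K-\gamma k^\circ\|_{L^1}<\eta/2$, and apply Lemma \ref{LE72} with $d_m=g/c_m$, where $g$ is given by \eqref{7.1}.

In \eqref{3.3} for $K_L$, each monomial $z_{m_1}z_{m_2}\bar z_{m_3}$ of \eqref{5.1} arises three times, according to the position of the negative frequency. The argument of $H$ tends to $2\omega$ once and to $0$ twice. Since $\widehat K_L\to\widehat K$ uniformly on the imaginary axis, $V^{K_L}$ converges to \eqref{5.1}. For large $L$ its quotient is good, by Lemma \ref{LE2}(i). As all $\Re\lambda_m$ are negative, Proposition \ref{PRO3} completes the proof.
\end{proof}

\begin{remark}
Critical kernels exist for every $\gamma>1$, by Lemma \ref{LE6}. The delayed gamma kernels of \cite[Section 7]{MM}, which include Nicholson's kernel, are critical at their first Hopf bifurcation value. Theorem \ref{THB} concerns arbitrarily small perturbations of these kernels and makes no claim about the kernels themselves. The perturbations have a long oscillating tail, and they are small in terms of $\beta e^{-\mu a}$, not in terms of $\beta$. In both theorems, the births on the attractors that we construct stay close to $\bar b$.
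\end{remark}

\section{Sharp threshold for Ricker's birth function}\label{S8}
We first check that the phases and the remainders in \eqref{1.5} do not destroy the dynamics of interest.

\begin{proposition}\label{PRO8}
Let $N\ge2$ be an integer. In each of Theorems \ref{THA} and \ref{THB}, the fertility can be chosen so that \eqref{1.1} has an attracting invariant manifold of dimension greater than $N$, on which the topological entropy is positive and every orbit has a positive Lyapunov exponent. In Theorem \ref{THA}, it can also be chosen so that there are $N$ distinct attracting periodic orbits.
\end{proposition}
\begin{proof}
Let $M$ be the mapping torus of a hyperbolic automorphism $\mathsf A$ of $\T^N$. Realize a field $X$ so close to the suspension field that it is Anosov and transverse to the fibers. For large $j$, the flow \eqref{1.5} has the global section $\T^\nu\times\T^N$, and its return map is homotopic to $\mathrm{id}\times\mathsf A$. By Manning's theorem \cite{Man}, the entropy of a continuous map of a closed manifold is at least the logarithm of its spectral radius on the first real homology group. So the return map and the flow have positive entropy.

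The flow of $\theta'=\Omega(\xi)$, $\xi'=X(\xi)$ is a torus extension of an Anosov flow. It has an unstable cone field, independent of $\theta$, which is strictly invariant and uniformly expanded under some time-$T$ map. Up to a translation in $\theta$, the time-$T/\varepsilon_j$ map of \eqref{1.5} converges in $C^1$ to this map. It therefore preserves and expands the same cones for large $j$, which gives the positive exponent.

For the last assertion, realize a field $X$ close to $\sin N\xi$ on $M=\T$. The return map to $\{\theta=0\}$ is $\xi\mapsto\xi+2\pi(\varepsilon_j/|\omega_j|)(X(\xi)+o(1))$, where $o(1)$ is in $C^1$. It has $N$ hyperbolic attracting fixed points for large $j$.
\end{proof}

As in \cite{MM}, global stability refers to the initial distributions which contain individuals able to reproduce now or later. All the other solutions tend to zero.

\begin{theorem}
Let $F(u)=\alpha ue^{-u}$, with $\alpha>1$, and let $\mu>0$. The following statements are equivalent.
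\begin{itemize}
\item[{\rm(i)}] $\alpha\le e^2$.
\item[{\rm(ii)}] The equilibrium $\bar u$ is globally asymptotically stable for every fertility.
\item[{\rm(iii)}] The equilibrium $\bar u$ is globally asymptotically stable for every fertility for which it is locally exponentially stable.
\item[{\rm(iv)}] No smooth, compactly supported, unimodal fertility produces an attracting set with positive topological entropy.
\end{itemize}
When they fail, the conclusions of Theorems \ref{THA} and \ref{THB} hold.
\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is the theorem of Ma and Magal \cite{MM}, and (ii)$\Rightarrow$(iii) is immediate. Under (ii), every orbit tends to $0$ or to $\bar u$. Every invariant probability measure is then carried by these two points, and (iv) follows from the variational principle.

If $\alpha>e^2$, then Assumption \ref{ASS1} holds, and \eqref{1.2} gives the remaining hypotheses on $F$ in both theorems. Lemma \ref{LE6} provides a critical kernel. By Theorem \ref{THB}, a locally exponentially stable $\bar u$ can coexist with a compact invariant set of positive functions which contains no equilibrium. So (iii) fails, and hence (ii) fails. Proposition \ref{PRO8} shows that (iv) fails.
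\end{proof}

\end{document}
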